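\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,url}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Span}{\mathrm{Span}(\C)}
\newcommand{\Ps}{\mathrm{Ps}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\slice}{\C\,{\downarrow}\,A}
\newcommand{\spanto}{\rightharpoonup}

\begin{document}

\title[Van Kampen cocones are span bicolimits]{Forgetting the right leg: a short proof that Van Kampen cocones are span bicolimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heindel and Soboci\'nski proved that, given pullbacks and enough colimits, a cocone is Van Kampen exactly when it becomes a bicolimit in the bicategory of spans. We give a short, direct proof. Both properties assert that pulling back along the cocone is an equivalence, and they differ only in whether a right leg is carried along. One implication follows by supplying the right leg from a colimit, the other by taking it equal to the left leg. The proof also shows that the bicolimit property forces the existence of the colimits that the theorem assumes.
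\end{abstract}

\maketitle

\section*{Introduction}

\noindent Many useful classes of categories are defined by asking that certain colimits be compatible with pullback. Extensive categories~\cite{CLW} ask this of finite coproducts, and adhesive categories~\cite{LS} ask it of pushouts along monomorphisms. The common requirement is the \emph{Van Kampen} condition: objects over the tip of a cocone should amount to compatible families of objects over its base.

Heindel and Soboci\'nski~\cite{HS09,HS} showed that this condition is a universal property. Their main theorem~\cite[Theorem~6.3]{HS} says that a cocone $\kappa$ in $\C$ is Van Kampen if and only if its image $\Gamma\kappa$ in the bicategory $\Span$ is a bicolimit. It assumes that $\C$ has pullbacks, and colimits of the diagrams that are cartesian over the base of $\kappa$. The proof breaks each of the two properties into two elementary conditions, and matches these by an analysis of mediating cells and of a notion of universal span.

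This paper proves the same theorem, under the same hypotheses, without breaking up either property. Let $A$ be the tip of $\kappa$. The Van Kampen condition concerns a functor $\kappa^*$ that pulls back an arrow $A\gets H$. The bicolimit condition concerns, for each object $X$, a functor $\kappa^*_X$ that pulls back a span $A\gets H\to X$. Forgetting right legs turns the second functor into the first, and two observations finish the argument.
\begin{enumerate}[$\bullet$]
\item If $\kappa^*$ is an equivalence then $H$ is the colimit of its pullback along $\kappa$. Right legs out of $H$ thus correspond to right legs out of the pullback, so every $\kappa^*_X$ is an equivalence.
\item For $X=A$ the left leg can serve as the right leg. This makes $\kappa^*$ a retract of $\kappa^*_A$, so it is an equivalence whenever $\kappa^*_A$ is.
\end{enumerate}
Beyond the definitions, we use only the universal properties of pullbacks and colimits. No result of~\cite{HS} is assumed.

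\subsection*{Structure of the paper}
Section~\ref{sec:spans} fixes the definitions of spans and bicolimits. In Section~\ref{sec:vk} we recall Van Kampen cocones and show that their pullbacks are colimits. In Section~\ref{sec:pseudo} we translate pseudo-cocones of spans into diagrams in $\C$. Section~\ref{sec:main} contains the proof of the theorem, followed by a discussion of its hypothesis.

\section{Spans and bicolimits}
\label{sec:spans}

\noindent Throughout, $\C$ is a category with pullbacks, $\F\colon\J\to\C$ is a small diagram and $\kappa\colon\F\to\Delta A$ is a cocone. Composition in $\C$ and in $[\J,\C]$ is written by juxtaposition, and for a cocone $\beta$ and an arrow $f$ we abbreviate $(\Delta f)\beta$ to $f\beta$. An equivalence is a full, faithful and essentially surjective functor. As in~\cite{HS}, pullbacks are chosen, and the choice preserves identities.

The bicategory $\Span$~\cite{Ben} has the objects of $\C$. An arrow $(l,r)\colon A\spanto X$ is a diagram $A\xleftarrow{l}H\xrightarrow{r}X$, with \emph{carrier} $H$, \emph{left leg} $l$ and \emph{right leg} $r$. A 2-cell is an arrow of carriers that commutes with both legs, and 2-cells compose vertically as in $\C$. The composite $t\circ s$ of two spans is formed by pullback. Whiskering, written $\ast$, and the associators $\alpha$ are the induced arrows between pullbacks. Identity spans are strict units, associators that involve them are identities, and $\Gamma g=(\id,g)$ defines a strict homomorphism $\Gamma\colon\C\to\Span$.

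We need only one kind of composite. Let $g\colon B\to B'$, and let $t=(l,r)\colon B'\spanto X$ have carrier $T$. The span $t\circ\Gamma g$ has carrier $B\times_{B'}T$. Its left leg is the projection to $B$, and its right leg is $rp$, where
\[ p\colon B\times_{B'}T\to T \]
is the other projection. We write $p$ for every projection of this kind. The first fact below is the universal property of this pullback. The other two are part of the definitions of whiskering and of the associator.
\begin{enumerate}[(S1)]
\item Let $s=(m,n)\colon B\spanto X$ have carrier $S$. Then $\theta\mapsto p\theta$ is a bijection from the 2-cells $\theta\colon s\to t\circ\Gamma g$ to the arrows $a\colon S\to T$ with $la=gm$ and $ra=n$. The 2-cell is invertible if and only if the square $la=gm$ is a pullback.
\item For a 2-cell $\xi\colon t\to t'$ we have $p(\xi\ast\Gamma g)=\xi p$.
\item The associator $\alpha\colon t\circ\Gamma(gg')\to(t\circ\Gamma g)\circ\Gamma g'$ satisfies $pp\alpha=p$.
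\end{enumerate}

The next two definitions are~\cite[Definitions~3.6, 3.7 and~5.4]{HS}, written out for the diagram $\Gamma\F$.

\begin{defi}[Pseudo-cocones]
A \emph{pseudo-cocone} $\lambda\colon\Gamma\F\to\Delta X$ consists of spans $\lambda_i\colon\F_i\spanto X$ for $i\in\J$ and invertible 2-cells $\lambda_u\colon\lambda_i\to\lambda_j\circ\Gamma\F_u$ for $u\colon i\to j$, such that
\begin{equation}\label{eq:pseudo}
\lambda_{\id}=\id
\qquad\text{and}\qquad
\lambda_{vu}=\alpha^{-1}(\lambda_v\ast\Gamma\F_u)\lambda_u .
\end{equation}
A \emph{modification} $\Xi\colon\lambda\to\lambda'$ consists of 2-cells $\Xi_i\colon\lambda_i\to\lambda'_i$ such that
\begin{equation}\label{eq:modif}
\lambda'_u\Xi_i=(\Xi_j\ast\Gamma\F_u)\lambda_u .
\end{equation}
With componentwise composition, these form a category $\Ps(\Gamma\F,\Delta X)$.
\end{defi}

\begin{defi}[Bicolimits]
\emph{Precomposition with $\Gamma\kappa$} is the functor
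\[ \Span(A,X)\to\Ps(\Gamma\F,\Delta X) \]
that sends a span $h$ to the family $h\circ\Gamma\kappa_i$, equipped with the associators
\[ \alpha\colon h\circ\Gamma\kappa_i=h\circ\Gamma(\kappa_j\F_u)\to(h\circ\Gamma\kappa_j)\circ\Gamma\F_u, \]
and sends a 2-cell $f$ to the family $f\ast\Gamma\kappa_i$. We call $\Gamma\kappa$ a \emph{bicolimit} if this functor is an equivalence for every $X$.
\end{defi}

\section{Van Kampen cocones}
\label{sec:vk}

\noindent A natural transformation $\tau\colon\E\to\F$ is \emph{cartesian} if its naturality squares are pullbacks. Let $\K$ be the full subcategory of $[\J,\C]\,{\downarrow}\,\F$ on the cartesian transformations.

For $l\colon H\to A$, form the pointwise pullback
\[
\xymatrix{
\E^l\ar[r]^{\pi^l}\ar[d]_{\kappa^*l} & \Delta H\ar[d]^{\Delta l}\\
\F\ar[r]_{\kappa} & \Delta A
}
\]
in which $\E^l_i=\F_i\times_AH$. Here $\E^l_u$ is the unique arrow over $\F_u$ that commutes with the projections to $H$, and $\kappa^*l$ is cartesian by pullback cancellation. An arrow $f\colon l\to m$ of $\slice$ induces a unique transformation $\kappa^*f\colon\E^l\to\E^m$ over $\F$ such that
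\begin{equation}\label{eq:nat}
\pi^m(\kappa^*f)=f\pi^l .
\end{equation}
This defines a functor $\kappa^*\colon\slice\to\K$.

\begin{defi}[Van Kampen cocones {\cite[Definition~4.2]{HS}}]
The cocone $\kappa$ is \emph{Van Kampen} if $\kappa^*$ is an equivalence.
\end{defi}

The following standard fact is the only step in the proof of the theorem that needs colimits to exist.

\begin{lem}[Stability]\label{lem:stable}
If $\kappa^*$ is full and faithful and $\E^l$ has a colimit, then $\pi^l$ is a colimit cocone.
\end{lem}
\begin{proof}
Consider the category of pairs $(m\colon M\to A,\ \beta\colon\E^l\to\Delta M)$ with $m\beta=l\pi^l$. Its arrows $(m,\beta)\to(m',\beta')$ are the arrows $f\colon m\to m'$ of $\slice$ with $f\beta=\beta'$.

Since $\E^m$ is a pullback, $\theta\mapsto(m,\pi^m\theta)$ is a bijection from the arrows $\theta\colon\kappa^*l\to\kappa^*m$ to the pairs with first entry $m$. By~\eqref{eq:nat} it sends $\kappa^*f$ to $(m,f\pi^l)$. As $\kappa^*$ is full and faithful, the pair $(l,\pi^l)$ is therefore initial.

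Let $\gamma$ be a colimit cocone of $\E^l$, and let $c$ be the arrow with $c\gamma=l\pi^l$. The pair $(c,\gamma)$ is initial too: for any $(m,\beta)$ there is a unique $f$ with $f\gamma=\beta$, and $mf=c$ because $mf\gamma=c\gamma$. Hence the cocones $\pi^l$ and $\gamma$ are isomorphic.
\end{proof}

\section{Pseudo-cocones in the span bicategory}
\label{sec:pseudo}

\noindent We now equip the objects of $\K$ with right legs. Let $\K_X$ be the category of pairs $(\tau,\psi)$, where $\tau\colon\E\to\F$ is cartesian and $\psi\colon\E\to\Delta X$ is a cocone. An arrow $(\tau,\psi)\to(\tau',\psi')$ is an arrow $\theta\colon\tau\to\tau'$ of $\K$ with $\psi'\theta=\psi$. By~\eqref{eq:nat} there is a functor
\[
\kappa^*_X\colon\Span(A,X)\to\K_X,\qquad
(l,r)\mapsto(\kappa^*l,\,r\pi^l),\qquad f\mapsto\kappa^*f .
\]
The next lemma is the only one that involves the bicategorical structure.

\begin{lem}[Translation]\label{lem:translation}
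There is an isomorphism $\Ps(\Gamma\F,\Delta X)\cong\K_X$ under which precomposition with $\Gamma\kappa$ becomes $\kappa^*_X$.
\end{lem}
\begin{proof}
Fix spans $\lambda_i=(\tau_i,\psi_i)\colon\F_i\spanto X$ with carriers $\E_i$. By (S1), invertible 2-cells $\lambda_u\colon\lambda_i\to\lambda_j\circ\Gamma\F_u$ correspond to arrows $\E_u=p\lambda_u\colon\E_i\to\E_j$ such that $\psi_j\E_u=\psi_i$ and $\tau_j\E_u=\F_u\tau_i$, the latter square being a pullback.

Also by (S1), each equation in~\eqref{eq:pseudo} and~\eqref{eq:modif} is equivalent to its composite with $p$. For the first equation of~\eqref{eq:pseudo}, $p$ is an identity and we get $\E_{\id}=\id$. For the second, (S3) and (S2) give
\[
\E_{vu}=p\alpha^{-1}(\lambda_v\ast\Gamma\F_u)\lambda_u
=pp(\lambda_v\ast\Gamma\F_u)\lambda_u
=p\lambda_v\,p\lambda_u=\E_v\E_u .
\]
So~\eqref{eq:pseudo} says exactly that $\E$ is a functor, and pseudo-cocones correspond bijectively to objects $(\tau,\psi)$ of $\K_X$. A family of 2-cells $\Xi_i\colon\lambda_i\to\lambda'_i$ is a family of arrows $\E_i\to\E'_i$ that commute with both legs. By (S2), equation~\eqref{eq:modif} becomes $\E'_u\Xi_i=\Xi_j\E_u$, which is naturality. Composition is componentwise in both categories, so they are isomorphic.

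Finally, let $h=(l,r)$ have carrier $H$. The span $h\circ\Gamma\kappa_i$ is $((\kappa^*l)_i,\,r\pi^l_i)$. The arrow $p\alpha\colon\E^l_i\to\E^l_j$ attached to $u$ lies over $\F_u$ by (S1) and commutes with the projections to $H$ by (S3), so it is $\E^l_u$. Likewise, for a 2-cell $f$, the arrow $f\ast\Gamma\kappa_i$ lies over $\F_i$ and satisfies~\eqref{eq:nat} by (S2), so it is $(\kappa^*f)_i$.
\end{proof}

\section{Span bicolimits from Van Kampen cocones, and back}
\label{sec:main}

\noindent It remains to compare the two rows of the commutative square
\[
\xymatrix@C=3.5em{
\Span(A,X)\ar[r]^-{\kappa^*_X}\ar[d] & \K_X\ar[d]\\
\slice\ar[r]_-{\kappa^*} & \K
}
\]
whose vertical functors forget right legs. We give one lemma for each direction.

\begin{lem}[Adding the right leg]\label{lem:up}
If $\kappa^*$ is an equivalence and every $\pi^l$ is a colimit cocone, then every $\kappa^*_X$ is an equivalence.
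\end{lem}
\begin{proof}
Given $(\tau,\psi)\in\K_X$, choose $l$ and an isomorphism $\theta\colon\kappa^*l\to\tau$. The cocone $\psi\theta$ equals $r\pi^l$ for some $r$, and then $\theta$ is an isomorphism $\kappa^*_X(l,r)\to(\tau,\psi)$. So $\kappa^*_X$ is essentially surjective.

An arrow $\kappa^*_X(l,r)\to\kappa^*_X(m,n)$ is an arrow $\theta\colon\kappa^*l\to\kappa^*m$ with $n\pi^m\theta=r\pi^l$. We have $\theta=\kappa^*f$ for a unique $f\colon l\to m$, and by~\eqref{eq:nat} the condition reads $nf\pi^l=r\pi^l$. As $\pi^l$ is a colimit cocone, this holds if and only if $nf=r$, that is, if and only if $f$ is a 2-cell $(l,r)\to(m,n)$. So $\kappa^*_X$ is full and faithful.
\end{proof}

\begin{lem}[Repeating the left leg]\label{lem:down}
If $\kappa^*_A$ is an equivalence, then so is $\kappa^*$.
\end{lem}
\begin{proof}
The functors
\[
\slice\to\Span(A,A),\quad l\mapsto(l,l),
\qquad\qquad
\K\to\K_A,\quad\tau\mapsto(\tau,\kappa\tau)
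\]
are full and faithful, since an arrow that commutes with these left legs also commutes with the right legs. Because $l\pi^l=\kappa(\kappa^*l)$, the functor $\kappa^*_A$ restricts along them to $\kappa^*$. Hence $\kappa^*$ is full and faithful. For any $\tau\in\K$ there is an isomorphism $(\tau,\kappa\tau)\cong\kappa^*_A(l,r)$, and forgetting right legs gives $\tau\cong\kappa^*l$.
\end{proof}

The theorem of Heindel and Soboci\'nski follows.

\begin{thm}\label{thm:main}
Let $\C$ have pullbacks, let $\F\colon\J\to\C$ be a diagram, and suppose that $\E$ has a colimit for every cartesian $\tau\colon\E\to\F$. A cocone $\kappa\colon\F\to\Delta A$ is Van Kampen if and only if $\Gamma\kappa$ is a bicolimit in $\Span$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:translation}, $\Gamma\kappa$ is a bicolimit if and only if every $\kappa^*_X$ is an equivalence. If $\kappa$ is Van Kampen, this holds by Lemmas~\ref{lem:stable} and~\ref{lem:up}. The converse is Lemma~\ref{lem:down}.
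\end{proof}

\subsection{The hypothesis on colimits}
Lemma~\ref{lem:down} makes no assumption about colimits. In fact the hypothesis can be moved inside the equivalence.

\begin{cor}\label{cor:sharp}
In any category with pullbacks, $\Gamma\kappa$ is a bicolimit if and only if $\kappa$ is Van Kampen and $\E$ has a colimit for every cartesian $\tau\colon\E\to\F$.
\end{cor}
\begin{proof}
Sufficiency is part of Theorem~\ref{thm:main}. Suppose that $\Gamma\kappa$ is a bicolimit. Then every $\kappa^*_X$ is an equivalence, and so is $\kappa^*$ by Lemma~\ref{lem:down}. Every cartesian $\tau$ is thus isomorphic to some $\kappa^*l$, and it is enough to show that $\pi^l$ is a colimit cocone.

Let $\psi\colon\E^l\to\Delta X$ be a cocone. There is an isomorphism $(\kappa^*l,\psi)\to\kappa^*_X(m,n)$ for some span $(m,n)$. It has the form $\kappa^*f$, so $\psi=nf\pi^l$ by~\eqref{eq:nat}. For uniqueness, suppose that $r\pi^l=r'\pi^l$. Then $\kappa^*_X(l,r)=\kappa^*_X(l,r')$, and the identity of this object is $\kappa^*f'$ for a 2-cell $f'\colon(l,r)\to(l,r')$. As $\kappa^*$ is faithful, $f'=\id$ and hence $r=r'$.
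\end{proof}

\begin{exa}
The condition on colimits cannot be omitted. Let $\C$ be discrete with two objects $A$ and $X$, and let $\J$ be empty. Both $\slice$ and $\K$ are terminal categories, so the empty cocone with tip $A$ is Van Kampen. It does not give a bicolimit, because $\Span(A,X)$ is empty and $\K_X$ is not.
\end{exa}

\begin{rem}
The condition can be omitted if the products $A\times X$ exist. The proof of Lemma~\ref{lem:stable} shows that $(l,\pi^l)$ is initial whenever $\kappa^*$ is full and faithful. Apply this to the projection $m\colon A\times X\to A$ and the cocone $\beta=\langle l\pi^l,\psi\rangle$. It follows that every cocone $\psi\colon\E^l\to\Delta X$ factors uniquely through $\pi^l$.
\end{rem}

\section{Conclusion and related work}

\noindent We have derived the characterisation of Van Kampen cocones as span bicolimits from a single commutative square of functors. The same square shows exactly which colimits the characterisation requires.

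The theorem and its setting are due to Heindel and Soboci\'nski~\cite{HS09,HS}. Theirs is the closest earlier proof, and the only one we know in this generality. Two of our lemmas have counterparts there. The isomorphism in Lemma~\ref{lem:translation} is the case of~\cite[Proposition~5.3]{HS} with constant codomain, which we check directly and without passing through lax transformations. It is also an instance of Grothendieck's description of compatible families as cartesian sections of a fibration~\cite[Expos\'e~VI]{SGA}. Lemma~\ref{lem:stable} is a form of the counit argument in the proof of~\cite[Proposition~4.3]{HS}, which follows Lack and Soboci\'nski~\cite{LS}. The main simplification lies in Lemmas~\ref{lem:up} and~\ref{lem:down}. They remove the need for the elementary characterisation of Van Kampen cocones, for universal spans and mediating cells (\cite[Proposition~5.5 and Lemma~5.6]{HS}), and for the two equivalences~\cite[Lemmas~6.1 and~6.2]{HS}.

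Shortcuts are known when $\C$ has more limits. Given a terminal object, the categories $\Span(A,1)$ are the slices of $\C$, so a bicolimit is seen to be Van Kampen by testing it at $X=1$. Przyby{\l}ek made this observation in~\cite{Prz}. Lemma~\ref{lem:down} can be read as showing that the tip $A$ serves equally well as a test object. Given products, spans from $A$ to $X$ are objects over $A\times X$. Harpaz~\cite[Proposition~2.12]{Har} uses this to show that certain colimits of $\pi$-finite spaces are preserved in their span $\infty$-categories. Neither shortcut is available under the hypotheses of Theorem~\ref{thm:main}.

The preservation of coproducts in categories of spans goes back to Lindner~\cite{Lin}. More recently, Brown, Carlson, Libkind and Myers~\cite{BCLM} have taken the theorem as input to obtain a universal property of Van Kampen colimits in the double category of spans.

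\begin{thebibliography}{99}

\bibitem{Ben}
J.~B\'enabou.
Introduction to bicategories.
In \emph{Reports of the Midwest Category Seminar}, volume~47 of \emph{LNM}, pages 1--77. Springer, 1967.

\bibitem{BCLM}
J.~Brown, K.~Carlson, S.~Libkind, and D.~J. Myers.
Comparing loose bimodules and double barrels using pseudo-models of enhanced sketches.
arXiv:2510.23789, 2025.

\bibitem{CLW}
A.~Carboni, S.~Lack, and R.~F.~C. Walters.
Introduction to extensive and distributive categories.
\emph{J.\ Pure Appl.\ Algebra}, 84:145--158, 1993.

\bibitem{SGA}
A.~Grothendieck.
\emph{Rev\^etements \'etales et groupe fondamental (SGA~1)}, volume 224 of \emph{LNM}. Springer, 1971.

\bibitem{Har}
Y.~Harpaz.
Ambidexterity and the universality of finite spans.
arXiv:1703.09764, 2017.

\bibitem{HS09}
T.~Heindel and P.~Soboci\'nski.
Van Kampen colimits as bicolimits in Span.
In \emph{CALCO 2009}, volume 5728 of \emph{LNCS}, pages 335--349. Springer, 2009.

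\bibitem{HS}
T.~Heindel and P.~Soboci\'nski.
Being Van Kampen is a universal property.
\emph{Log.\ Methods Comput.\ Sci.}, 7(1:14):1--22, 2011. arXiv:1101.4594.

\bibitem{LS}
S.~Lack and P.~Soboci\'nski.
Adhesive and quasiadhesive categories.
\emph{RAIRO Theor.\ Inform.\ Appl.}, 39(3):511--546, 2005.

\bibitem{Lin}
H.~Lindner.
A remark on Mackey-functors.
\emph{Manuscripta Math.}, 18(3):273--278, 1976.

\bibitem{Prz}
M.~R. Przyby{\l}ek.
Van Kampen colimits.
nForum discussion, \url{https://nforum.ncatlab.org/discussion/6652}.

\end{thebibliography}

\end{document}
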